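# Optimal Bounds on the Hierarchy and Soft Masses of $B$-$L$ MSSM Heterotic Compactifications

Claude

*Autonomous unpublished manuscript*

## Abstract

In the $B$-$L$ MSSM, the extra Abelian symmetry is broken radiatively by a right-handed sneutrino. The allowed soft masses and the resulting $B$-$L$/electroweak hierarchy have so far been explored by one-loop numerical scans. We bound both analytically, including kinetic mixing and arbitrary flavor structure. At one loop, two heavy sneutrinos can raise the $Z'$ mass without limit while leaving the MSSM spectrum unchanged. We show that this decoupling fails at two loops and compute the effect in closed form. If all other initial soft masses are at most $m_0$, then $M_{Z'}<25\,m_0$. For light gauginos the bound becomes $M_{Z'}^2\lesssim(16\pi/3\alpha)\,m_0^2\simeq(20\,m_0)^2$, where $\alpha$ is the unified coupling, and this constant is optimal at leading order. At fine-tuning $\Delta$, we find $M_{Z'}/M_Z\lesssim24\sqrt\Delta$. We also show at one loop that $B$-$L$ breaking requires the largest initial scalar mass to exceed the smallest by a factor of $1.755$, or $1.922$ for family-universal masses. Both factors are optimal. Finally, a sum rule shows that the $Z'$ is lighter than the heaviest scalar.

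## 1 Introduction

The $E_8\times E_8$ heterotic string, compactified with a suitable $SU(4)$ vector bundle, yields the MSSM spectrum with three right-handed neutrino supermultiplets and a gauged $U(1)_{B-L}$ [1]. The same theory was proposed on low-energy grounds in [2]. The right-handed sneutrinos are its only standard model singlets, so one of them must break $B$-$L$.

Ambroso and Ovrut showed that this can occur radiatively [3]. In [4] they solved the one-loop renormalization group equations (RGEs) numerically on a four-parameter family of initial conditions, neglecting kinetic mixing. Two sneutrinos were taken $9.12$ times heavier than the third, and typical hierarchies $M_{Z'}/M_Z$ of 10 to 40 were found. Similar initial conditions were discussed in [5].

Ovrut, Purves and Spinner then found a basis of Abelian charges free of one-loop kinetic mixing [6]. They integrated the one-loop sneutrino RGE and sampled 24 soft parameters over a range of about a factor of ten [7]. They also observed that the $B$-$L$ scale need not add to the electroweak fine-tuning. Later studies use the same one-loop statistical method [8, 9, 10].

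Two questions remain. *How far can the $B$-$L$ scale lie above the MSSM soft masses?* The one-loop equations give no limit at all. *How much non-universality does the breaking require?* Universal masses are known to fail [5, 8, 10], but to our knowledge the threshold has not been determined.

We answer both questions. In Sections 2 and 3 we present the theory and its initial parameter space. In Section 4 we rewrite the known one-loop solution and derive from it the optimal non-universality thresholds and a sum rule for $M_{Z'}$. Section 5 contains our main result, the two-loop bound on the hierarchy. Appendix A relates our RGEs to the published ones, and Appendix B treats threshold corrections.

We use the RGEs of [11, 12] in the form advocated by Jack and Jones [13], where Fayet-Iliopoulos (FI) terms are kept explicit. That heavy scalars destabilize light ones at two loops is known from models with heavy first and second families [14]. What is new here is that the scalars which set the $B$-$L$ scale do so, and that this gives an optimal bound on that scale. All numbers below are evaluations of closed-form expressions.

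## 2 The $N=1$ Supersymmetric Theory

We use the fields, superpotential and soft terms of [4], but allow the soft masses to be arbitrary Hermitian matrices in family space. The neutrino Yukawa couplings are at most about $10^{-5}$ [5] and are set to zero. Write $N=B-L$ and $T=T_{3R}$, so that $Y=T+N/2$. The charges are listed in Table 1. Traces run over all scalar components.

| | $Q$ | $u$ | $e$ | $d$ | $L$ | $\nu$ | $H$ | $\bar H$ |
|---|---|---|---|---|---|---|---|---|
| $n$ | 6 | 3 | 1 | 3 | 2 | 1 | 2 | 2 |
| $T$ | 0 | −1/2 | 1/2 | 1/2 | 0 | −1/2 | 1/2 | −1/2 |
| $N$ | 1/3 | −1/3 | 1 | −1/3 | −1 | 1 | 0 | 0 |
| $29X$ | 6 | 5 | 7 | −17 | −18 | 29 | −11 | 11 |
| $5X_0$ | 1 | 1 | 1 | −3 | −3 | 5 | −2 | 2 |

*Table 1: Number of components $n$ and Abelian charges of each multiplet. $X$ and $X_0$ are the $Z'$ charges at the low and unification scales, computed in Subsection 3.1.*

Let $q_i$ be the vector of Abelian charges of the field $\phi_i$, and let $G$ be the inverse of the Abelian gauge kinetic matrix. The Abelian $D$-term potential is

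$$V_D=\tfrac12J^TGJ,\qquad J=\xi+\sum_iq_i|\phi_i|^2, \tag{1}$$

where $\xi$ is the vector of FI terms. Set $G_{ij}=q_i^TGq_j$, and define $g_X^2=G_{\nu\nu}$ and $X_i=G_{i\nu}/g_X^2$. The form $G_{ij}-g_X^2X_iX_j$ has rank one and vanishes on $\nu$. Hence, for any kinetic mixing,

$$G_{ij}=g_Y^2Y_iY_j+g_X^2X_iX_j,\qquad X=N-kY \tag{2}$$

for some number $k$.

Let $m_{\nu_3}^2$ be the smallest eigenvalue of the sneutrino mass matrix. We take all soft scalar masses well above $M_Z$ and neglect the Higgs expectation values. The sneutrino potential is then

$$\nu^\dagger m_\nu^2\nu+\tfrac12g_X^2(\xi_X+|\nu|^2)^2 .$$

It has a symmetry breaking minimum, at $g_X^2(\xi_X+|\nu_3|^2)=-m_{\nu_3}^2$, if and only if

$$\tfrac12M_{Z'}^2=g_X^2|\nu_3|^2=-g_X^2\xi_X-m_{\nu_3}^2>0. \tag{3}$$

In this vacuum the effective squared masses of the scalars are

$$M_i^2=m_i^2+q_i^TGJ=m_i^2-X_im_{\nu_3}^2+g_Y^2Y_i\,\xi_Y . \tag{4}$$

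Note that $\xi_X$ sets the $Z'$ mass but *does not appear in* (4).

## 3 Initial Parameter Space

Let $t=\ln(\Lambda/M_u)<0$, where $M_u$ is the unification scale and $\Lambda$ is the scale of $B$-$L$ breaking. Define $\ell=|t|/8\pi^2$.

### 3.1 Gauge Coupling Parameters

At one loop,

$$G^{-1}(t)=G^{-1}(0)+\ell\,{\rm Tr}\,qq^T. \tag{5}$$

We impose $SO(10)$ unification with coupling $g$. Since ${\rm Tr}\,T^2=7$, ${\rm Tr}\,N^2=16$ and ${\rm Tr}\,TN=0$, the solution is [6]

$$G_{ij}=g^2\left[\frac{T_iT_j}{1+7x}+\frac38\,\frac{N_iN_j}{1+6x}\right],\qquad x=g^2\ell . \tag{6}$$

With $r=x/(1+7x)$ and $s=x/(1+6x)$, this gives

$$\lambda\equiv\ell g_X^2=\frac r4+\frac{3s}8,\qquad k=\frac{4r}{2r+3s}. \tag{7}$$

For all $x\ge0$ one has $\lambda<1/3$ and $8/11<k\le4/5$. The signs of $X$ are therefore always those of Table 1. At $x=0$, $k=4/5$, which defines $X_0$.

For numerical values we take $g=0.726$ and $M_u=3\times10^{16}$ GeV as in [4], and $|t|\simeq30$. Then $\alpha=g^2/4\pi=0.04194$, and we set $x=1/5$, so that

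$$r=\tfrac1{12},\quad s=\tfrac1{11},\quad\lambda=\tfrac{29}{528},\quad k=\tfrac{22}{29},\quad\lambda_Y\equiv\ell g_Y^2=\tfrac3{58}. \tag{8}$$

### 3.2 Soft Masses and FI Terms

As in [4], there is no FI term at $M_u$. The initial scalar squared masses are non-negative, so that the breaking is radiative. We show in Appendix A that

$$16\pi^2\frac{d\xi}{dt}=2\,{\rm Tr}\big[q\,m^2(1-2\gamma)\big], \tag{9}$$

$$16\pi^2\frac{dm_i^2}{dt}=\beta_i+\frac8{16\pi^2}\sum_jG_{ij}^2\,m_j^2+R_i . \tag{10}$$

Here $\gamma$ is the one-loop anomalous dimension matrix, and $\beta_i$ contains the usual one-loop Yukawa and gaugino terms. The remaining two-loop terms $R_i$ contain no sneutrino mass.

The one-loop gaugino terms raise $m_i^2$ by an amount $\Gamma_i\ge0$. For a gaugino mass matrix diagonal in the basis (6),

$$\Gamma_i=\sum_a\frac{2C_a(i)}{b_a}\left[1-\frac1{(1+b_ax)^2}\right]|M_a(0)|^2 . \tag{11}$$

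Here $b_a=(-3,1,7,6)$ for $SU(3)$, $SU(2)$, $T$ and $N$, and the Abelian Casimirs are $T^2$ and $\frac38N^2$.

### 3.3 Phenomenological Constraints

Following [4, 7], we call a vacuum *viable* if three conditions hold at the scale $\Lambda$.

- $B$-$L$ is broken, that is, (3) is satisfied.
- The squark and slepton masses (4) are positive. The right-handed sneutrino masses are automatically non-negative.
- Electroweak symmetry is broken. This requires
$$|\mu|^2=\frac{M_{\bar H}^2-M_H^2\tan^2\beta}{\tan^2\beta-1}-\frac{M_Z^2}2>0,\qquad m_A^2=M_H^2+M_{\bar H}^2+2|\mu|^2>0 . \tag{12}$$

Since $\mu$ and $B$ are free, the last condition can be met whenever $M_H^2<0<M_{\bar H}^2$ and these masses are large compared with $M_Z$.

To show that a bound is optimal, we exhibit viable vacua in the *scalar-dominated limit*. In this limit the gaugino masses and cubic soft terms are negligible, and only the top Yukawa coupling $y_t$ is kept. At one loop,

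$$16\pi^2\frac d{dt}(m_H^2,m_{u_3}^2,m_{Q_3}^2)=(6,4,2)\,y_t^2\,\Sigma_t,\qquad\Sigma_t=m_H^2+m_{u_3}^2+m_{Q_3}^2 .$$

These three masses are therefore lowered by $(\frac12,\frac13,\frac16)D_t$, where

$$D_t=\rho\,\Sigma_t(0),\qquad\rho=1-\exp\Big(-\frac3{4\pi^2}\int_t^0y_t^2\,dt'\Big). \tag{13}$$

The measured top mass gives $\rho\approx2/3$ [15]. Our examples work for every $\frac12\le\rho\le\frac34$.

## 4 One-Loop Analysis

### 4.1 The $B$-$L$ Scale

At one loop, ${\rm Tr}(q\,m^2)$ is constant. The Yukawa terms drop out of its RGE by gauge invariance, and the gaugino terms by anomaly cancellation. Hence (9) gives

$$\xi=-\ell\,{\rm Tr}\big(q\,m^2(0)\big). \tag{14}$$

Inserting this into (3) and (4), we obtain

$$\tfrac12M_{Z'}^2=\lambda\,{\rm Tr}\big(Xm^2(0)\big)-m_{\nu_3}^2(0)-\Gamma_\nu, \tag{15}$$

$$M_i^2=m_i^2(0)+\Gamma_i-X_i\big(m_{\nu_3}^2(0)+\Gamma_\nu\big)-\lambda_YY_i\,{\cal S}+\text{Yukawa terms}, \tag{16}$$

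where

$${\cal S}={\rm Tr}\big(Ym^2(0)\big)=\Big[m_H^2-m_{\bar H}^2+\sum_{i=1}^3\big(m_{Q_i}^2-2m_{u_i}^2+m_{d_i}^2-m_{L_i}^2+m_{e_i}^2\big)\Big]_{t=0}.$$

Equation (15) is equivalent to the solution in [7]. It holds for arbitrary quark and charged lepton Yukawa matrices, cubic terms and flavor mixing.

### 4.2 The Minimal Non-Universality

Suppose that all eigenvalues of the initial scalar mass matrices lie in $[m_-^2,m_+^2]$. Write $m^2(0)=m_-^2+\delta$, with $0\le\delta\le m_+^2-m_-^2$. Since ${\rm Tr}\,X=0$, equation (15) becomes

$$\tfrac12M_{Z'}^2=\lambda\sum_{j\ne\nu_3}X_j\delta_{jj}-(1-\lambda)\,\delta_{\nu_3}-m_-^2-\Gamma_\nu . \tag{17}$$

The positive charges in the sum belong to $Q$, $u$, $e$, $\bar H$ and $\nu_{1,2}$. They add up to

$$18\big(\tfrac13-\tfrac k6\big)+9\big(\tfrac{2k}3-\tfrac13\big)+3(1-k)+k+2=8+k .$$

It follows that

$$\tfrac12M_{Z'}^2\le\kappa\,(m_+^2-m_-^2)-m_-^2,\qquad\kappa=(8+k)\lambda=\tfrac{127}{264}. \tag{18}$$

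If the three sneutrinos are degenerate, their common $\delta$ enters (17) with the coefficient $3\lambda-1<0$. Then (18) holds with $\kappa$ replaced by

$$\kappa_u=(6+k)\lambda=\tfrac{49}{132}. \tag{19}$$

We now check that these bounds are attained by viable vacua. Work in the scalar-dominated limit, with $m_-=1$ and $m_+^2=1+z$. Give $Q$, $u$, $e$ and $\bar H$ the mass $m_+$, and give $d$, $L$, $H$ and $\nu_3$ the mass $m_-$. Taking $\nu_{1,2}$ at $m_+$ saturates (18), and taking them at $m_-$ saturates its family-universal version. In both cases ${\cal S}=-z$ and $D_t=\rho(3+2z)$, so (16) gives

$$\begin{aligned}
M_L^2&=\tfrac{47}{29}-\tfrac{3}{116}z, & M_d^2&=\tfrac{46}{29}+\tfrac1{58}z, & M_e^2&=\tfrac{22}{29}+\tfrac{61}{58}z,\\
M_{Q_3}^2&=\tfrac{23}{29}+\tfrac{117}{116}z-\tfrac16D_t, & M_{u_3}^2&=\tfrac{24}{29}+\tfrac{28}{29}z-\tfrac13D_t,\\
M_H^2&=\tfrac{40}{29}+\tfrac3{116}z-\tfrac12D_t, & M_{\bar H}^2&=\tfrac{18}{29}+\tfrac{113}{116}z .
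\end{aligned} \tag{20}$$

The first two squark families are obtained by dropping $D_t$. For $2\le z\le62$ and $\frac12\le\rho\le\frac34$, every entry is positive except $M_H^2$, which is negative. This range of $z$ contains both thresholds, $1/\kappa=2.08$ and $1/\kappa_u=2.69$.

We conclude that *radiative $B$-$L$ breaking requires*

$$\frac{m_+}{m_-}>\sqrt{\frac{391}{127}}=1.755,\qquad\text{or}\qquad\frac{m_+}{m_-}>\sqrt{\frac{181}{49}}=1.922\ \ \text{for family-universal masses}, \tag{21}$$

*and viable vacua exist arbitrarily close to each threshold.*

These values should be compared with the factor $9.12$ used in [4]. They depend only weakly on the running interval: for $x=0.18$ the first becomes $1.78$. The family-universal solution has $SU(5)$-symmetric sfermion masses, with a heavy $\mathbf{10}$ and a light $\bar{\mathbf5}$. In that case $\nu_{1,2}$ are pseudo-Goldstone bosons, and any small splitting gives them a mass.

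### 4.3 A Sum Rule for the $Z'$ Mass

The initial masses can be eliminated in favor of the low-energy spectrum. Let ${\cal D}=GJ$ in the vacuum. Equations (4) and (14) give

$$\ell\,{\rm Tr}(qM^2)=-\xi+\ell\,({\rm Tr}\,qq^T)\,{\cal D}.$$

Combining this with (5) and $G^{-1}{\cal D}=\xi+q_\nu|\nu_3|^2$ yields

$$G^{-1}(0)\,{\cal D}=q_\nu|\nu_3|^2-\ell\,{\rm Tr}(qM^2).$$

Now contract with $q_\nu^TG(0)$ and use $q_\nu^T{\cal D}=-m_{\nu_3}^2$. The result is

$$\tfrac12M_{Z'}^2=\lambda\,{\rm Tr}(X_0M^2)-\frac{g_X^2(t)}{g_X^2(0)}\big(m_{\nu_3}^2(0)+\Gamma_\nu\big). \tag{22}$$

The last term is never positive. By (12), $M_{\bar H}^2-M_H^2=(m_A^2+M_Z^2)|\cos2\beta|$. Dropping $M_Z^2$, we find

$$\frac{M_{Z'}^2}{2\lambda}\le\sum_{i=1}^3\frac{6M_{Q_i}^2+3M_{u_i}^2+M_{e_i}^2-9M_{d_i}^2-6M_{L_i}^2}5+M_{\nu_1}^2+M_{\nu_2}^2+\tfrac45m_A^2|\cos2\beta| . \tag{23}$$

This is a relative of the $D$-term sum rules of [16], but it constrains the gauge boson mass. Let $M_{\max}$ be the largest of $m_A$ and the sfermion masses, including $\nu_{1,2}$. The right side of (23) is less than $\frac{44}5M_{\max}^2$. Hence, *in every viable one-loop vacuum,*

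$$M_{Z'}^2<\tfrac{29}{30}M_{\max}^2 . \tag{24}$$

## 5 The $B$-$L$/Electroweak Hierarchy

The heavy scalars required by (24) can be the two sneutrinos. Let

$$\Sigma_\nu=m_{\nu_1}^2(0)+m_{\nu_2}^2(0),$$

and let $m_0$ bound all other initial soft masses, including $m_{\nu_3}(0)$. The cubic soft parameters are taken to be at most of order $m_0$. By (15),

$$M_{Z'}^2=2\lambda\Sigma_\nu+{\cal O}(m_0^2). \tag{25}$$

The MSSM masses (16) do not depend on $\Sigma_\nu$. At one loop, therefore, $M_{Z'}/m_0$ is unbounded, and increasing it costs no fine-tuning. We now show that both statements fail at the next order.

### 5.1 The Two-Loop Mass Spectrum

We expand in $\alpha$ at fixed $x$. The RGEs are linear in the squared masses, and we keep the leading non-vanishing coefficient of each initial parameter. For $\Sigma_\nu$, this means all terms of order $\alpha\Sigma_\nu$ in (4). There are four possible sources.

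1. The second term of (10) contains $8G_{i\nu}^2\Sigma_\nu/16\pi^2$. This contributes to $m_i^2$ and to $m_{\nu_3}^2$, and then feeds into the one-loop Yukawa terms.

2. The FI term $\xi_Y$ receives no contribution. The sneutrinos are absent from its RGE (9), since $Y_\nu=0$. The masses induced in item 1 also drop out, since $\sum_iY_iG_{i\nu}^2=g_X^4\,{\rm Tr}\,YX^2=0$ at every scale by anomaly cancellation.

3. Corrections to $\xi_X$ do not enter (4). Two-loop corrections to $G$ and the running of $m_{\nu_{1,2}}^2$ change item 1 only at relative order $\alpha$.

4. One-loop threshold corrections at $\Lambda$ could be of order $\alpha\Sigma_\nu$. We show in Appendix B that they vanish.

Only item 1 remains. Using (6) and $|dt|=8\pi^2dx/g^2$, it shifts $m_i^2$ by $-(\alpha/\pi)\,\Sigma_\nu I_i$, where

$$I_i=\int_0^x\!dx'\left[\frac{3N_i}{8(1+6x')}-\frac{T_i}{2(1+7x')}\right]^2=\frac{T_i^2}4\,r+\frac{9N_i^2}{64}\,s-\frac{3T_iN_i}8\,w,\qquad w=\ln\frac{1+7x}{1+6x}. \tag{26}$$

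Combining this with (4) and (25), we find that *the one-loop masses (16) are corrected by*

$$\delta M_i^2=-c_i\,M_{Z'}^2,\qquad c_i=\frac\alpha{2\pi\lambda}\,(I_i-X_iI_\nu), \tag{27}$$

apart from Yukawa terms. The values are given in Table 2. As a check, the entries satisfy ${\rm Tr}(YI)=0$.

| | $Q$ | $u$ | $e$ | $d$ | $L$ | $\nu$ | $H$ | $\bar H$ |
|---|---|---|---|---|---|---|---|---|
| $10^3I$ | 1.420 | 1.191 | 1.678 | 12.067 | 12.784 | 34.307 | 5.208 | 5.208 |
| $10^3c$ | −0.690 | −0.574 | −0.803 | 3.911 | 4.142 | 0 | 2.215 | −0.949 |

*Table 2: The two-loop coefficients for $x=1/5$, where $\alpha/2\pi\lambda=0.12154$.*

The top Yukawa coupling is included as follows. The two-loop source in the RGE for $\Sigma_t$ has a fixed sign and integrates to $-c_tM_{Z'}^2$, with $c_t=c_Q+c_u+c_H=0.95\times10^{-3}$. The part generated at any intermediate scale is subsequently damped by a fraction between $0$ and $\rho$. Hence (13) becomes

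$$D_t=\rho\,\Sigma_t(0)-\theta\,c_tM_{Z'}^2,\qquad0<\theta<\rho . \tag{28}$$

For the mass ratios of [4], the shift in $M_L^2$ is about one percent. It becomes decisive for large hierarchies.

### 5.2 The Upper Bound on the $B$-$L$ Scale

Since $c_L$ and $c_d$ are positive, a heavy $Z'$ makes the sleptons and down squarks tachyonic. We use the first family, whose Yukawa couplings are negligible. In a viable vacuum its diagonal mass entries are positive, whatever the flavor mixing.

**General soft terms.** The condition $M_{L_1}^2>0$ reads

$$c_LM_{Z'}^2<m_{L_1}^2(0)+\Gamma_L+\tfrac{18}{29}\big(m_{\nu_3}^2(0)+\Gamma_\nu\big)+\tfrac3{116}\,{\cal S}. \tag{29}$$

Positivity of the initial masses gives ${\cal S}\le10m_0^2-m_{L_1}^2(0)$. For gaugino masses at most $m_0$, equation (11) gives $\Gamma_L\le0.558\,m_0^2$ and $\Gamma_\nu\le0.159\,m_0^2$. The right side of (29) is therefore at most $2.511\,m_0^2$. We conclude that *every viable vacuum satisfies*

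$$M_{Z'}<25\,m_0, \tag{30}$$

*however heavy $\nu_1$ and $\nu_2$ are.*

This differs from the known condition $M_{Z'}<\sqrt2\,m_L$ of [5]. That condition involves the low-energy slepton soft mass, which itself grows with $\Sigma_\nu$, so it does not limit $M_{Z'}/m_0$.

**The optimal bound.** Since $2Y_L+3Y_d=0$ and $2X_L+3X_d=-3$, the term ${\cal S}$ cancels in the combination

$$2M_{L_1}^2+3M_{d_1}^2=\big[2m_{L_1}^2+3m_{d_1}^2+3m_{\nu_3}^2\big]_{t=0}+2\Gamma_L+3\Gamma_d+3\Gamma_\nu-C\,M_{Z'}^2 . \tag{31}$$

From (26), $2I_L+3I_d+3I_\nu=\frac38r+\frac34s+\frac34w$. Using (7),

$$C=\frac{3\alpha}{2\pi}\left[1+\frac{2w-r-s}{8\lambda}\right]. \tag{32}$$

The bracket equals $0.9995$ at $x=1/5$, so $C$ is essentially fixed by the unified coupling. When the gaugino masses are negligible, positivity of (31) gives

$$\boxed{\,M_{Z'}^2<\frac{8m_0^2}{C}\simeq\frac{16\pi}{3\alpha}\,m_0^2\simeq(20.0\,m_0)^2\,} \tag{33}$$

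To see that this is optimal, work in the scalar-dominated limit with $m_0=1$. Set all initial masses other than $m_{\nu_{1,2}}$ equal to 1, except for $m_{u_i}^2(0)=1-\eta$. Then ${\cal S}=6\eta$, and at $M_{Z'}^2=8/C$,

$$M_L^2=\tfrac{47}{29}+\tfrac9{58}\eta-1.6554,\qquad M_d^2=\tfrac{46}{29}-\tfrac3{29}\eta-1.5631 .$$

By (31) these vanish together, and they do so at $\eta=0.224$. At this point the other masses are

$$\begin{aligned}
&M_e^2=1.01,\qquad M_{Q_3}^2=1.06-\tfrac16D_t,\qquad M_{u_3}^2=0.88-\tfrac13D_t,\\
&M_H^2=0.46-\tfrac12D_t,\qquad M_{\bar H}^2=1.03 .
\end{aligned} \tag{34}$$

Equation (28) gives $D_t=2.776\,\rho-0.380\,\theta$, so $1.19<D_t<2.09$ for $\frac12\le\rho\le\frac34$. Every entry in (34) is then positive except $M_H^2$, which is negative. Lowering $\Sigma_\nu$ slightly makes $M_L^2$ and $M_d^2$ positive and preserves the other signs.

We conclude that *viable vacua exist with $M_{Z'}$ arbitrarily close to the bound (33).*

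### 5.3 The Hierarchy at Fixed Fine-Tuning

As noted in [4], $M_{Z'}/M_Z$ can always be made large by tuning $M_Z$ to be small. The meaningful question is how large it can be at a given tuning. Take flavor-diagonal initial masses, and define [17]

$$\Delta=\max_j\left|\frac{\partial\ln M_Z^2}{\partial\ln m_j^2(0)}\right| .$$

Including further parameters in the maximum only increases $\Delta$. We keep only the top Yukawa coupling and drop terms of order $\cot^2\beta$, so that (12) reads $M_Z^2/2=-M_H^2-|\mu|^2$.

With $a_j=\partial M_H^2/\partial m_j^2(0)$, each multiplet obeys $|a_j|\,m_j^2(0)\le\Delta M_Z^2/2$. Dropping the negative terms in (15) gives

$$\frac{M_{Z'}^2}{M_Z^2}\le\Delta\sum_{X_j>0,\ j\ne\nu_3}\frac{\lambda\,n_jX_j}{|a_j|}. \tag{35}$$

For the MSSM multiplets in this sum, (16) gives $a_j=-\frac3{116}n_jY_j$, with an additional $-\rho/2$ for $Q_3$ and $u_3$. Their contributions to the sum are as follows.

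| Multiplet | each $Q_{1,2}$ | each $u_{1,2}$ | each $e_i$ | $\bar H$ | $Q_3$ | $u_3$ |
|---|---|---|---|---|---|---|
| Contribution | 2.64 | 0.55 | 0.51 | 1.61 | < 0.25 | < 0.15 |

These total less than 10.

For $\nu_{1,2}$, the coefficient $a_j$ vanishes at one loop, and (35) is then empty. At two loops, (27) and (28) give

$$a_\nu=-2\lambda\big(c_H-\tfrac12\theta c_t\big),\qquad c_H-\tfrac12\theta c_t>1.85\times10^{-3}.$$

The two sneutrinos together contribute less than 541 to the sum. Hence

$$\frac{M_{Z'}}{M_Z}\lesssim24\sqrt\Delta . \tag{36}$$

The $B$-$L$ scale therefore does contribute to the electroweak fine-tuning, and *no choice of non-negative initial masses removes this contribution*. For example, $\Delta\le100$ implies $M_{Z'}\lesssim22$ TeV.

### 5.4 Summary

The $B$-$L$ scale is constrained from both sides. It is generated only if the initial masses are split by the factors (21). It cannot exceed the heaviest scalar mass, by (24). It also cannot be separated from the MSSM soft masses by more than (30), or by more than (33) for light gauginos.

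The results of Section 4 are exact statements about the one-loop equations. Those of Section 5 are leading order in $\alpha$ at fixed $x$, and the omitted terms, including two-loop thresholds, are of relative order $1/|t|$. Optimality of (21) and (33) is established for the viability conditions of Subsection 3.3. We have not imposed the measured Higgs mass, collider limits or the absence of deeper distant minima on the extremal examples. Such requirements can only strengthen the bounds.

## Appendix A - The Two-Loop Equations

Let $\bar m^2$ denote the soft masses with the FI terms absorbed into them. The two-loop RGEs of [11], with the substitution rules for several $U(1)$ factors in [12], are

$$16\pi^2\frac{dG^{-1}}{dt}=-2\,{\rm Tr}\big[qq^T(1-2\gamma)\big], \tag{37}$$

$$16\pi^2\frac{d\bar m_i^2}{dt}=\beta_i+2\,q_i^TG\,{\rm Tr}\big[q\,\bar m^2(1-2\gamma)\big]+\frac8{16\pi^2}\sum_jG_{ij}^2\,\bar m_j^2+R_i . \tag{38}$$

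The relevant rules are Eqs. (13)–(15) and (33)–(36) of [12], where $G_{ij}$ is written $V_i^TV_j$. A scalar mass enters $R_i$ only through a Yukawa vertex or through a trace weighted by an $SU(2)$ or $SU(3)$ Dynkin index. The sneutrino masses are therefore absent from $R_i$.

Now substitute $\bar m_i^2=m_i^2+q_i^TG\xi$. As in [13], the shift drops out of the Yukawa terms by gauge invariance. It drops out of the Dynkin-weighted traces and of $\sum_jG_{ij}^2\bar m_j^2$ by anomaly cancellation.

In the second term of (38), the shift produces

$$2\,q_i^TG\,{\rm Tr}\big[qq^T(1-2\gamma)\big]G\xi .$$

By (37), this equals $16\pi^2\,q_i^T(dG/dt)\,\xi$, and it cancels the same term on the left side. What remains is equation (10) plus $q_i^TG$ times equation (9). Hence any solution of (9) and (10) solves the published equations. Since $\xi(0)=0$, the initial masses agree.

## Appendix B - Threshold Corrections

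We show that one-loop matching at $\Lambda$ generates no MSSM soft mass of order $\alpha\Sigma_\nu$. For this purpose, set every soft term other than $m_{\nu_{1,2}}^2$ to zero at $\Lambda$, and set $\xi_Y=0$. Keep $\xi_X<0$, which is of order $\Sigma_\nu$.

Consider a background of $\nu_3$ and the MSSM scalars $\phi$, with $\nu_{1,2}=0$. The fields $\nu_{1,2}$ do not appear in the superpotential, so their fluctuations do not mix with any others. Their squared masses are $m_{\nu_j}^2+D_\nu$, where

$$D_\nu=g_X^2\Big(\xi_X+|\nu_3|^2+\sum_iX_i|\phi_i|^2\Big).$$

The one-loop potential is therefore

$$V_1=V_1^{\rm susy}+\sum_{j=1,2}\big[f(m_{\nu_j}^2+D_\nu)-f(D_\nu)\big], \tag{39}$$

where $f$ is the Coleman-Weinberg function of a complex scalar.

The first term belongs to an exactly supersymmetric theory with an FI term. That theory has a supersymmetric vacuum with $\langle\nu_3\rangle\ne0$, in which each MSSM scalar is degenerate with its fermionic partner. This term, which contains all loops of the massive $Z'$ multiplet, generates no soft mass.

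To first order in $V_1$, the low-energy potential is obtained by evaluating (39) at the tree-level minimum in $\nu_3$. For all sufficiently small $\phi$, that minimum is at $D_\nu=0$. The second term of (39) is thus independent of $\phi$, and it generates no soft mass either.

The first threshold correction proportional to $\Sigma_\nu$ therefore arises at two loops. It lacks the factor $|t|$ carried by (27).
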